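# Fock–Goncharov duality from all chambers of the scattering diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Markov quiver, Zhou showed that theta functions do not span the regular functions on the coefficient-free cluster variety $\mathcal A$. They do span once the tori of the other chambers of the scattering diagram are glued in, and Zhou proposed this as the general form of Fock–Goncharov duality. We prove it for every skew-symmetrizable exchange matrix whose theta functions are Laurent polynomials. We also show that the uncorrected conjecture holds in every degree attained by a cluster monomial.

## 1 Introduction

### 1.1 The duality conjecture for $\mathcal A$ and its correction

Let $B$ be a skew-symmetrizable $n\times n$ integer matrix with no zero column. Let $\mathcal A$ and $\mathcal A_{\rm prin}$ be its complex cluster varieties without coefficients and with principal coefficients. Gross, Hacking, Keel and Kontsevich [GHKK] attach to each $m\in M=\mathbb Z^n$ a theta function $\vartheta_m$, which in general is a power series. For these to be regular functions on $\mathcal A_{\rm prin}$ one needs:

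> **(P)** Every theta function with principal coefficients is a Laurent polynomial.

We assume (P) throughout. It holds, for instance, if $B$ has a reddening sequence, and it is preserved by the foldings of [Z]. After the coefficients are set to $1$, the $\vartheta_m$ form a basis of a subalgebra ${\rm can}(\mathcal A)\subset\Gamma(\mathcal A,\mathcal O)$ [GHKK, CMMM]. The full Fock–Goncharov conjecture says that this inclusion is an equality.

Zhou [Z] proved that the Markov quiver satisfies (P) and that the inclusion is strict for it. Its scattering diagram contains, besides the cluster complex $\Delta^+$, a second subfan $\Delta^-$ through the negative orthant. Zhou glued a second copy $\mathcal A^-$ of the cluster variety to $\mathcal A^+=\mathcal A$ and checked on explicit generators that duality holds on the union. On this evidence, Zhou proposed that the dual variety should always be built from all the chambers.

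By a *chamber* we mean an $n$-dimensional convex cone in $M_{\mathbb R}$ that is maximal with the property that $\vartheta_a\vartheta_b=\vartheta_{a+b}$ for all its lattice points. We show that chambers are unimodular simplicial cones, bounded by walls and crossed by none. They include the maximal cones of $\Delta^\pm$.

**Theorem 1.1.** *The scheme $V=\operatorname{Spec}{\rm can}(\mathcal A)$ is a normal Gorenstein variety. Each chamber $\sigma$ gives an open torus $T_\sigma\subset V$, and these tori are glued by wall-crossing. The complement of $\widehat{\mathcal A}=\bigcup_\sigma T_\sigma$ has codimension at least two. Hence*
$$\Gamma(\widehat{\mathcal A},\mathcal O)={\rm can}(\mathcal A)=\bigoplus_{m\in M}\mathbb C\,\vartheta_m .$$

No rank, coprimality or reddening hypothesis is made.

The second theorem locates the failure of the original conjecture. Give $x^m$ the degree $\deg m=[m]\in M_{\mathbb R}/B\mathbb R^n$. Theta functions are homogeneous for this grading.

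**Theorem 1.2.** *A homogeneous element of $\Gamma(\mathcal A,\mathcal O)$ that has the degree of some cluster monomial lies in ${\rm can}(\mathcal A)$. In particular, the original conjecture holds in degree zero.*

**Corollary 1.3.**

1. *If $\dim\ker B\le1$, then $\Gamma(\mathcal A^+\cup\mathcal A^-,\mathcal O)={\rm can}(\mathcal A)$. This applies to once-punctured closed surfaces of every positive genus.*
2. *If the image of $\Delta^+$ in $M_{\mathbb R}/B\mathbb R^n$ is dense, then the full Fock–Goncharov conjecture holds for $\mathcal A$ itself.*

We do not classify the chambers, and we do not know whether $\mathcal A^+\cup\mathcal A^-$ suffices in every corank.

### 1.2 Technical framework: divisors of a special fibre

The variety $V$ is a special fibre of the spectrum $\mathcal V$ of the theta algebra with principal coefficients. The locus of $\mathcal V$ missed by the cluster tori has codimension at least two, but it can meet $V$ in a divisor $D$. We must find a torus that meets $D$.

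We first choose a chamber $\sigma$ whose degrees overlap those of the functions not vanishing on $D$. A linear programming argument shows that such a chamber exists, possibly outside $\Delta^+$. The symplectic form of $\mathcal V$ then forces the variables of $\sigma$ vanishing on $D$ to be pairwise non-adjacent. Mutating once at each of them gives the required torus.

### 1.3 Background and earlier work

The conjecture originates in [FG]. It is proved in [GHKK] under hypotheses that include enough global monomials, together with principal or very general coefficients or a convexity condition on $B$. For surfaces see Mandel–Qin [MQ] and Li [Li]. Ladkani [La] constructed an extra regular function for once-punctured closed surfaces. Yurikusa [Y] classified the matrices with dense $\Delta^+$, and Corollary 1.3(2) applies to all of them.

We use two theorems of Cheung, Magee, Mandel and Muller [CMMM] in an essential way. The toric degeneration in Section 3 follows [GHKK, §8], and the use of the volume form follows [GHK]. Section 4 is modelled on Bongartz completion in $\tau$-tilting theory [AIR], the tropical $F$-polynomials of Fei [F], and Qin's dominance order [Q].

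## 2 Scattering diagrams and theta functions

### 2.1 Recollections

Fix positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$, and put $(m,l)=\sum_i d_im_il_i$. Then $(Bl,l')=-(Bl',l)$. We write
$$l^\perp=\{m:(m,l)=0\},\quad |l|=\sum_i l_i,\quad p=(1,\dots,1),\quad \mathcal C^\pm=\pm\mathbb R^n_{\ge0},\quad \hat y^l=y^lx^{Bl}.$$
A point is *generic* if it lies on no rational hyperplane. The following facts are from [GHKK, §§1, 3, 4, 6, 7].

**(G1)** A wall of class $l$, with $l\in\mathbb N^n$ primitive, is a closed rational polyhedral cone spanning $l^\perp$. It carries a series $f=1+\sum_{k\ge1}c_k\hat y^{kl}\ne1$ with $c_k\in\mathbb N$. Crossing it fixes the $y_i$ and multiplies $x^m$ by $f^{c(m,l)}$, for a constant $c\neq0$. Its *order* is the least $k|l|$ with $c_k\ne0$, and there are finitely many walls of each order. A wall of class $l$ contains $Bl$ only if it is an initial wall $(e_i^\perp,1+\hat y_i)$.

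**(G2)** For generic $Q$, the expansion of $\vartheta_m$ at $Q$ is $x^mF_m^Q(\hat y)$. The series $F_m^Q$ has constant term $1$ and coefficients in $\mathbb N$. Expansions at different points are related by wall-crossing.

The terms of $F_m^Q$ come from broken lines ending at $Q$. A segment carrying $x^m\hat y^l$ has velocity $-(m+Bl)$. It can bend at a wall of class $l'$ only if $(m+Bl,l')\ne0$, and then $l$ grows by a positive multiple of $l'$.

We write $F_m^\pm$ for $Q\in\mathcal C^\pm$, and identify $\vartheta_m$ with $x^mF^+_m$. Supports of these series are subsets of $\mathbb N^n$.

**(G3)** If $m$ and $Q$ lie in the same cone of $\Delta^+$, then $F_m^Q=1$. The same holds for $\Delta^-$, because $m\mapsto-m$ identifies the diagrams of $B$ and $-B$. Cluster monomials are theta functions. Under (P), every $\vartheta_m$ is Laurent in every seed.

**(G4)** Under (P),
$$\vartheta_a\vartheta_b=\vartheta_{a+b}+\sum_{l\in\mathbb N^n\setminus0}\alpha_l\,y^l\vartheta_{a+b+Bl}$$
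is a finite sum with $\alpha_l\in\mathbb N$.

**(G5)** An element of $x^m\mathbb C[[\hat y]]$ has a unique formal expansion $\sum_l c_l\,y^l\vartheta_{m+Bl}$. The number $c_l$ is the coefficient of $x^m\hat y^l$ in its expansion at any generic point close enough to $m+Bl$ [GHKK, proof of Proposition 6.4].

We also need the forms
$$\Omega=\bigwedge_i d\log x_i,\qquad \omega_0=\sum_{i<j}\frac{b_{ji}}{d_i}\,d\log x_i\wedge d\log x_j,\qquad \omega=\omega_0+\sum_i\frac1{d_i}\,d\log x_i\wedge d\log y_i .$$
The form $\omega$ is symplectic. Let $\partial_w$ be the vector field with $\partial_wx^m=(m,w)x^m$ and $\partial_wy_i=0$. Then
$$\iota_{\partial_w}\omega=d\log\hat y^w,\qquad \iota_{\partial_w}\omega_0=d\log x^{Bw}.\tag{2.1}$$
Hence wall-crossing preserves $\omega$. It also preserves $\Omega$ at fixed $y$.

**Lemma 2.1.** *Let $Q$ be generic.*

1. *If $\pm(Q,l)<0$ for both signs and all nonzero $l\in\operatorname{supp}F_m^\pm$, then $F_m^Q=1$.*
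2. *If $F_m^\pm$ are polynomials and a neighbourhood of $Q$ meets no wall, then $F_m^Q$ is a polynomial.*

*Proof.* Travel from $Q$ to $\mathcal C^\pm$ along a ray with general direction in $\mathcal C^\pm$. Every wall crossed has class $l$ with $\pm(Q,l)<0$. So, for either sign, each exponent of $F_m^Q$ is an exponent of $F_m^\pm$ plus a sum of such classes. This gives (1).

In case (2) it shows that $(Q,\cdot)$ is bounded on $\operatorname{supp}F_m^Q$. As $Q$ can move in an open set without changing $F_m^Q$, the support is bounded. ∎

### 2.2 The negative chamber and reciprocity

Put $F_i=F^+_{-e_i}$, and define
$$\tau_i(\xi)=d_i^{-1}\max_{l\in\operatorname{supp}F_i}(\xi,l),\qquad \Phi(\xi)=\xi+B\tau(\xi).$$

**Lemma 2.2.** *The map $\Phi$ is bi-Lipschitz, and every $F_m^-$ is a polynomial.*

*Proof.* The wall-crossing $\phi$ from $\mathcal C^-$ to $\mathcal C^+$ is given by
$$\phi(x_i)=x_i/F_i,\qquad \phi(\hat y_j)=\hat y_j\prod_iF_i^{-b_{ij}}.$$
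Let $G_{ik}=\partial\log F_i/\partial\log\hat y_k$. This matrix is bounded on positive real points. The map $\Psi:\log\hat y\mapsto\log\phi(\hat y)$ of $\mathbb R^n$ has derivative $I-B^TG$. Since $\phi$ preserves $\Omega$, we have $\det(I-B^TG)=\det(I-GB^T)=1$.

Thus the derivative of $\Psi$ and its inverse are bounded. By Hadamard's global inverse function theorem, $\Psi$ is a bi-Lipschitz diffeomorphism. In the coordinates $\log\hat y_j=d_j\xi_j$, the maps $s^{-1}\Psi(s\,\cdot)$ converge to $\Phi$ as $s\to\infty$. So $\Phi$ is bi-Lipschitz.

Now choose a positive real point $(x,y)$ at which every $\phi(\hat y_j)$ equals $2$. Let $l\in\operatorname{supp}F_m^-$. Compute in $\mathcal C^-$ up to order $|l|$, using (G3). For $k\gg0$ this shows that
$$y^l\vartheta_{m+Bl-kp}=\phi(x^{m-kp}\hat y^l)$$
occurs in the expansion (G4) of $\vartheta_m\vartheta_{-kp}$. Evaluating at our point gives $2^{|l|}\phi(x^m)\le\vartheta_m$. So $|l|$ is bounded. ∎

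Lemma 2.2 supplies the finiteness needed in part (1) of the next theorem. There the chiral dual of $B$ is $-B$, and we have rewritten the statement using the symmetry in (G3).

**Theorem 2.3** ([CMMM, Theorems 1.1 and 1.4]).

1. *(Theta reciprocity.) For $a,b\in M$,*
$$E(b,a):=\max_{l\in\operatorname{supp}F_a^+}(b,l)=\max_{l\in\operatorname{supp}F_b^-}-(a,l).$$
2. *The $\vartheta_m$ remain linearly independent after setting $y=1$.*

In particular, $E$ is convex, homogeneous and rationally piecewise linear in each variable, with finitely many pieces. We draw two consequences.

First, $F^+_{-c}=\prod_i F_i^{c_i}$ for $c\in\mathbb N^n$. So the maximum of $(c,\cdot)$ on $\operatorname{supp}F_a^-$ is $(c,\tau(a))$. Hence
$$\tau(a)\text{ is the componentwise largest element of }\operatorname{supp}F_a^-.\tag{2.2}$$

Second, for $q=(a,k)\in M\oplus\mathbb Z^n$ put $\vartheta_q=y^k\vartheta_a$. Let $\rho(q)$ be the largest sup-norm of an exponent vector of $\vartheta_q$ in the variables $x,y$. Then $\rho$ extends to a convex, homogeneous, rationally piecewise linear function, and $\rho(q)\ge\|q\|_\infty$. By positivity,
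$$\rho(q'')\le\rho(q)+\rho(q')\quad\text{whenever }\vartheta_{q''}\text{ occurs in }\vartheta_q\vartheta_{q'}.\tag{2.3}$$

## 3 The theta algebra with principal coefficients

Put
$$S=\mathbb C[y_1^{\pm1},\dots,y_n^{\pm1}],\qquad R=\bigoplus_{m\in M} S\vartheta_m,\qquad \mathcal V=\operatorname{Spec}R.$$
Inverting the variables of any cluster turns $R$ into the Laurent ring of that cluster.

**Proposition 3.1.** *The algebra $R$ is finitely generated, normal and Cohen–Macaulay.*

*Proof.* By (2.3), the elements $\vartheta_qt^j$ with $\rho(q)\le j$ span a subalgebra $\widetilde R\subset R[t]$. Give $\vartheta_{(a,k)}t^j$ the weight $(n+1)j-\sum_i k_i$, which is at least $j$.

By (G4), these weights define an increasing filtration whose associated graded ring is the monoid ring of the rational polyhedral cone $\{(q,j):\rho(q)\le j\}$. That ring is positively graded, finitely generated and normal, and it is Cohen–Macaulay by [H]. The last three properties lift to $\widetilde R$. They pass to $R$ because $\widetilde R[t^{-1}]=R[t^{\pm1}]$. ∎

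For the next lemma, let $T$ be an open torus in a normal variety, with invariant volume form $\Omega_T$. Let $D$ be a prime divisor along which some character vanishes, and put $\nu=\operatorname{ord}_D$. Let $v$ be the monomial valuation agreeing with $\nu$ on characters. Let $\mathfrak q$ be the prime ideal of relations satisfied on $D$ by the characters of order zero. A Laurent polynomial $f$ has $\nu(f)\ge v(f)$, and the inequality is strict exactly when the initial form of $f$ lies in $\mathfrak q\,\mathbb C[T]$.

**Lemma 3.2.**

1. *If $\Omega_T$ has a pole along $D$, then $\nu=v$.*
2. *If $\Omega_T$ has no zero along $D$, then $\operatorname{ht}\mathfrak q\le1$. Moreover $\nu(1+c\chi)\le1$ for every nontrivial character $\chi$ and every $c\in\mathbb C$.*

*Proof.* Let $s$ be a local equation of $D$. Choose a basis of characters $\chi_1,\dots,\chi_N$ in which $\chi_2,\dots,\chi_N$ have order zero. The restrictions of $d\log\chi_2,\dots,d\log\chi_N$ to $D$ have rank $N-1-\operatorname{ht}\mathfrak q$. A regular one-form restricting to zero on $D$ lies in $s\,\Omega^1(\log D)$. Hence $\operatorname{ord}_D\Omega_T\ge\operatorname{ht}\mathfrak q-1$, which gives (1) and the first claim of (2).

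Suppose $h=1+c\chi$ vanishes on $D$. Then $d\log\chi$ is a unit times $h\,d\log h$, so $\operatorname{ord}_D\Omega_T\ge\nu(h)-1$. ∎

**Proposition 3.3.** *The form $\omega$ is regular and nondegenerate on the smooth locus of $\mathcal V$. The ring $R$ is factorial, and $R^\times=S^\times$.*

*Proof.* *Step 1: the form.* Consider the Poisson bracket dual to $\omega$. At any generic point, each monomial of $\{\vartheta_q,\vartheta_{q'}\}$ also occurs in $\vartheta_q\vartheta_{q'}$, by positivity. By (G4) and (G5), $R$ is therefore closed under the bracket. So the Poisson bivector is regular on the smooth locus, and the volume form $\omega^n$ has no zeros there.

Let $D$ be a prime divisor outside the initial torus. Write $\nu(x^m)=(m,w)$, so that $w\ge0$ and $w\ne0$. Then
$$\nu(\vartheta_{-p})\ge0>-(p,w)\ge v(\vartheta_{-p}).\tag{3.1}$$
By Lemma 3.2(1), $\omega^n$ has no pole along $D$. This proves the first assertion.

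*Step 2: an edge of a Newton polytope.* Let $l_0\in\mathbb N^n$ be the primitive vector on the ray of $w$. The residue of $\omega$ along $D$ vanishes, so by (2.1) the character $\hat y^{l_0}$ is a constant $c$ on $D$. Lemma 3.2(2) gives $\mathfrak q=(\hat y^{l_0}-c)$. By (3.1), this binomial divides the initial form of $\vartheta_{-p}$.

Since $v(\hat y^l)=-(Bw,l)$, that initial form corresponds to the face of the Newton polytope of $F^+_{-p}$ maximizing $(Bl_0,\cdot)$. This face therefore has $[0,l_0]$ as a Minkowski summand. The same is then true of the face maximizing $(\xi,\cdot)$, for every $\xi\in l_0^\perp$ near $Bl_0$.

*Step 3: the edge forces a wall.* Take such a $\xi$ rational. For $k>0$ with $k\xi\in M$, put $a_\pm=k\xi\pm p$. Step 2 gives
$$E(a_+,-p)+E(a_-,-p)>E(2k\xi,-p),$$
so $\tau(a_+)+\tau(a_-)\ne\tau(2k\xi)$.

By (2.2) and positivity, some term $y^l\vartheta_r$ of $\vartheta_{a_+}\vartheta_{a_-}$, with $r=2k\xi+Bl$, satisfies
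$$l+\tau(r)=\tau(a_+)+\tau(a_-).$$
Necessarily $l\ne0$. Moreover $\Phi(r)=\Phi(a_+)+\Phi(a_-)$ lies at bounded distance from $\Phi(2k\xi)$. By Lemma 2.2, $r-2k\xi$ is bounded. Hence $|l|\le K$ for a constant $K$ independent of $\xi$ and $k$.

Suppose $\xi$ lies on no wall of order at most $K$. Choose an open convex cone $U\ni\xi$ meeting no such wall. Consider a broken line for $a_\pm$ or $2k\xi$ that has order at most $K$ and ends in $U$. For $k\gg0$ all its exponents lie in $U$. Tracing it backwards, we see that it stays in $U$, so it cannot bend. Thus $\vartheta_{a_+}\vartheta_{a_-}=\vartheta_{2k\xi}$ up to order $K$, a contradiction.

The finitely many walls of order at most $K$ therefore cover a neighbourhood of $Bl_0$ in $l_0^\perp$. So one of class $l_0$ contains $Bl_0$. By (G1), $l_0=e_i$ for some $i$.

*Step 4: conclusion.* Now $\nu(x_j)=0$ for $j\ne i$. The exchange relation and Lemma 3.2(2) give
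$$\nu(x_i)+\nu(x_i')=\nu(1+\hat y_i)\le1.$$
So $\nu(x_i)=1$, and $D$ meets the adjacent cluster torus, in the irreducible hypersurface $1+\hat y_i=0$. Thus the $x_i$ are pairwise non-associated primes of $R$. Inverting them gives $S[x^{\pm1}]$, and the remaining assertions follow. ∎

## 4 Building tori from all chambers

### 4.1 Real points

Call $\theta\in M$ *real* if $\vartheta_{k\theta}=\vartheta_\theta^k$ for all $k\ge1$. Call a convex cone *multiplicative* if $\vartheta_a\vartheta_b=\vartheta_{a+b}$ on its lattice points. Define the open convex cone
$$N_\theta=\{\xi:\ \pm(\xi,l)<0\text{ for both signs and all nonzero }l\in\operatorname{supp}F_\theta^\pm\}.$$
By Lemma 2.1, $F_\theta^Q=1$ for generic $Q\in N_\theta$.

**Lemma 4.1.** *If $\theta$ is real, then $\theta\in N_\theta$. If $\vartheta_{ja+km}=\vartheta_a^j\vartheta_m^k$ for all $j,k\ge0$, then $m\in\overline{N_a}$.*

*Proof.* Let $0\ne l\in\operatorname{supp}F_\theta^+$. Then $l\in\operatorname{supp}F^+_{k\theta}$ for all $k\ge1$. Let $U$ be the open convex cone defined by the inequalities $(\xi,l')>0$, for those $l'\in\mathbb N^n$ with $|l'|\le|l|$ and $(\theta,l')>0$. It contains $\theta$ and the interior of $\mathcal C^+$.

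For $k\gg0$, a broken line contributing $\hat y^l$ to $F^+_{k\theta}$ has all its exponents in $U$, so it stays in $U$. It therefore bends only at classes $l'$ with $(\theta,l')\le0$. At its first bend we also have $(\theta,l')\ne0$. Hence $(\theta,l)<0$. The argument for $F^-_\theta$ is symmetric.

For the second claim, apply the first to $a+km$ and let $k\to\infty$, noting that $\operatorname{supp}F_a^\pm\subset\operatorname{supp}F^\pm_{a+km}$. ∎

**Lemma 4.2.** *If $\theta$ is real, the two nonempty open cones*
$$C_\theta^\pm=N_\theta\cap(\mathbb R_{>0}\theta+\operatorname{int}\mathcal C^\pm)$$
*are multiplicative.*

*Proof.* We treat $C=C_\theta^+$, the other case being symmetric. A lattice point $a\in C$ has a positive multiple $ja=k\theta+c$ with $k\in\mathbb N$ and $c\in\mathbb N^n$. By (G4), $\vartheta_{ja}$ occurs in $\vartheta_\theta^kx^c$. So $\operatorname{supp}F^+_{ja}\subset\operatorname{supp}(F_\theta^+)^k$. By homogeneity, $E(b,a)=0$ for all lattice points $a,b\in C$.

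Using both formulas for $E$, we obtain $\pm(b,l)\le0$ on $\operatorname{supp}F_a^\pm$. These inequalities are strict for $l\ne0$, because $C$ is open. Lemma 2.1 now gives $F_a^Q=1$ for generic $Q\in C$. ∎

### 4.2 Chambers and their mutations

**Proposition 4.3.** *A nonempty open multiplicative cone $C$ lies in a unique chamber $\sigma$, and no wall meets $\operatorname{int}\sigma$. For generic $Q\in C$:*

1. *$\sigma\cap M=\{m:F_m^Q=1\}$;*
2. *$\sigma$ is generated by a basis $g_1,\dots,g_n$ of $M$;*
3. *the $z_i=\vartheta_{g_i}$ are pairwise non-associated primes of $R$, and expansion at $Q$ identifies $R[z_1^{-1},\dots,z_n^{-1}]$ with $S[x^{\pm1}]$.*

*Proof.* Fix $a\in C\cap M$ and put $\sigma=\overline{N_a}$. By Lemma 4.1, $\sigma$ contains every multiplicative cone that contains $C$. In particular $C\subset N_a$, so $F_a^Q=1$.

The cone $N_a$ does not depend on the choice of $a$. Indeed, for $a'\in C\cap M$ we have $ka-a'\in C$ for large $k$, so $\operatorname{supp}F_{a'}^\pm\subset\operatorname{supp}(F_a^\pm)^k$.

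If $m\in\sigma\cap M$, it follows that $E(m,a')=E(a',m)=0$ for all $a'\in C\cap M$. As in Lemma 4.2, this gives $F_m^Q=1$. Conversely, the $m$ with $F_m^Q=1$ form a monoid by positivity, so they lie in $\sigma$ by Lemma 4.1. This proves (1), and shows that $\sigma$ is the unique chamber containing $C$.

We may now replace $C$ by $\operatorname{int}\sigma$. No wall meets it, since crossing one would change $x^m$ for some $m\in\sigma\cap M$.

By Lemma 2.1(2), expansion at $Q$ embeds $R$ in $S[x^{\pm1}]$. It identifies $R[\vartheta_a^{-1}]$ with this ring, since $ka+m\in\sigma$ for every $m$ and large $k$. By Proposition 3.3, the prime factors of $\vartheta_a$ freely generate the units of this ring modulo $S^\times$. So, up to units of $S$, they have expansions $x^{g_1},\dots,x^{g_n}$ for a basis $g_i$ of $M$. The monomials lying in $R$ are those of the cone $\sigma^g=\sum_i\mathbb R_{\ge0}g_i$. Thus $\sigma\subset\sigma^g$, and it remains to prove equality.

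If equality fails, some lattice point $\theta\in\partial\sigma$ is interior to $\sigma^g$. The points $\theta\pm\varepsilon p$ cannot both be interior to $\sigma$. So one of the cones $C^\pm_\theta$, call it $C'$, is not contained in $\sigma$.

At a generic $Q'\in C'$, all elements of $R$ expand to Laurent polynomials and $\vartheta_\theta$ expands to a monomial. Its prime factors must then expand to monomials too. So the wall-crossing from $Q$ to $Q'$ fixes every $x^{g_i}$, and is the identity. Then (1) gives $C'\subset\sigma$, a contradiction. ∎

It follows that distinct chambers have disjoint interiors and that every real point lies in a chamber. The maximal cones of $\Delta^\pm$ are multiplicative and bounded by walls, so they are chambers.

Given a chamber $\sigma$, we write $z^m$ for the rational function whose expansion in $\sigma$ is $x^m$. We define $c_1,\dots,c_n\in\mathbb Q^n$ by $(g_i,c_j)=\delta_{ij}$.

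**Proposition 4.4.** *For each $j$ there is a chamber $\sigma'\neq\sigma$ generated by the $g_i$ with $i\ne j$ and one more vector $g_j'$. With $z_j'=\vartheta_{g_j'}$, we have*
$$z_jz_j'=z^{g_j+g_j'}\,(1+c\,y^lz^{Bl}),\tag{4.1}$$
*where $c\ne0$, the vector $l$ is proportional to $c_j$, and $g_j+g_j'\in c_j^\perp$.*

We call $\sigma'$ the *mutation* of $\sigma$ at $j$. On $\Delta^\pm$ it is the usual mutation.

*Proof.* Let $\theta=\sum_{i\ne j}g_i$. As above, one of $C_\theta^\pm$ lies in a chamber $\sigma'\ne\sigma$, and $\theta\in\sigma'$. By unique factorization of $\vartheta_\theta$, the $g_i$ with $i\ne j$ are generators of $\sigma'$. So $\sigma$ and $\sigma'$ are unimodular cones on opposite sides of $c_j^\perp$, and $g_j+g_j'\in c_j^\perp$.

Throughout $N_\theta$ we have $F_{g_i}^Q=1$ for $i\ne j$. Hence every wall meeting $N_\theta$ lies in $c_j^\perp$. Crossing from $\sigma'$ to $\sigma$ inside $N_\theta$ gives
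$$z_j'=z^{g_j'}P(y^lz^{Bl}),$$
where $l$ is the class of these walls and $P$ is a polynomial with $P(0)=1$. It is nonconstant because $g_j'\notin\sigma$.

In $R[\vartheta_\theta^{-1}]$, each linear factor of $P(y^lz^{Bl})$ divides $z_jz_j'$. Such a factor involves neither $z_j$ nor $z'_j$, so it is not a unit on the torus of $\sigma$ or on that of $\sigma'$. It is therefore associated to $z_jz_j'$. Hence $\deg P=1$. ∎

### 4.3 Every degree occurs in a chamber

**Proposition 4.5.** *For every $a\in M$ there is a chamber $\sigma$ with $\deg a\in\deg\sigma$.*

*Proof.* Consider the compact rational polytope
$$\Pi=\{k\in\mathbb R^n:\rho(a+Bk,k)\le\rho(a,0)\}.$$
Choose a rational $k\in\Pi$ maximizing $\sum_i k_i$. Choose an integer $e\ge1$ such that $q=e(a+Bk,k)$ is integral.

Suppose that $\vartheta_q\vartheta_{jq}$ contains a term $\vartheta_{(j+1)q+(Bl,l)}$ with $l\ne0$. Then (2.3) gives $k+l/(e(j+1))\in\Pi$, contradicting the choice of $k$. So $e(a+Bk)$ is real, and it lies in a chamber. ∎

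## 5 The full Fock–Goncharov conjecture for $\widehat{\mathcal A}$

### 5.1 The special fibre

By Theorem 2.3(2), the ring $R_1=R/(y_1-1,\dots,y_n-1)$ is the domain ${\rm can}(\mathcal A)$. So $V$ is the fibre of $\mathcal V$ over $y=1$. By Proposition 4.3, each chamber gives an open torus $T_\sigma=\{z_1\cdots z_n\ne0\}\subset V$. The transition maps are the wall-crossings specialized at $y=1$.

**Proposition 5.1.** *The variety $V$ is normal and Gorenstein, and $\Omega$ generates its canonical sheaf.*

*Proof.* By Propositions 3.1 and 3.3, $\mathcal V$ is Cohen–Macaulay and $\omega^n$ generates its canonical sheaf. The $y_i-1$ form a regular sequence, since $R$ is free over $S$. By adjunction, $V$ is Gorenstein and $\Omega$ generates its dualizing sheaf.

If $V$ were singular in codimension one, $\Omega$ would have a pole along the conductor divisor of the normalization. By Lemma 3.2(1), this would give a nontrivial monomial valuation that is nonnegative on $R_1$. Its weight satisfies $w\ge0$ and $w\neq0$. But the monomial $x^{-p}$ survives in $\vartheta_{-p}$ at $y=1$, by positivity, so the valuation is negative on $\vartheta_{-p}$. Hence $V$ is normal by Serre's criterion. ∎

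Let $D$ be a component of $V\setminus T_\sigma$ for some chamber $\sigma$. Let $\Gamma_D\subset M_{\mathbb R}/B\mathbb R^n$ be the cone generated by the degrees of the homogeneous elements of $R_1$ that do not vanish identically on $D$. Put $2r=\operatorname{rank}B$.

**Lemma 5.2.** *The cone $\Gamma_D$ has nonempty interior, and $\omega|_D$ has generic rank at least $2r-2$.*

*Proof.* The grading defines an action on $V$ of a torus $H$ whose Lie algebra is $\{\partial_w:Bw=0\}$. It preserves $D$ and $\Omega$.

Suppose $\Gamma_D$ lies in a hyperplane. Then a nontrivial one-parameter subgroup of $H$ fixes $D$ pointwise. At a general point of $D$, it acts trivially on the tangent space of $D$ and with determinant one on that of $V$. So it acts trivially on $V$, which is false. Hence $\Gamma_D$ has nonempty interior, and general points of $D$ have finite stabilizers.

At a general point of $D$, the variety $V$ is smooth, and hence so is $\mathcal V$. Thus $\omega$ is regular there, and it restricts to $\omega_0$ on $V$. The form $\omega_0^r$ is a nonzero constant times the contraction of $\Omega$ with a basis of the Lie algebra of $H$. So $\omega_0$ has rank $2r$ at this point. Restricting to a hyperplane lowers the rank by at most two. ∎

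### 5.2 Finding a torus that meets a divisor

**Proposition 5.3.** *Let $\sigma$ be a chamber and $D\subset V$ a prime divisor. Suppose that some homogeneous $g\in R_1$ with $\deg g\in\deg(\operatorname{int}\sigma)$ does not vanish identically on $D$. Then $D$ meets $T_{\sigma'}$ for a chamber $\sigma'$ obtained from $\sigma$ by mutations.*

*Proof.* Put $\nu=\operatorname{ord}_D$ and $J=\{j:\nu(z_j)>0\}$. We may assume $J\ne\emptyset$. Replacing $g$ by a power, we have $\deg g=\deg a$ for a lattice point $a\in\operatorname{int}\sigma$. Lift $g$ to a homogeneous element of $R$, where $\deg y_i=0$.

Let $\mathcal O$ be the local ring of $\mathcal V$ at the generic point of $D$. It is regular of dimension $n+1$. Take a log resolution $Y\to\operatorname{Spec}\mathcal O$ of the maximal ideal and of $z_1\cdots z_n$. Its closed fibre is supported on a connected divisor.

For a prime divisor $Z\subset Y$, define $w_Z\in\mathbb Q^n$ by $\operatorname{ord}_Z(z^m)=(m,w_Z)$. For $j\in J$, the strict transform of $\{z_j=0\}$ meets the closed fibre. Its weight is $c_j$, by Proposition 4.3(3).

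*Step 1: if $Z$ is a component of the closed fibre, then $Bw_Z\ne0$.*

The function $g$ is an $S$-linear combination of monomials $z^m$ with $m-a\in B\mathbb Q^n$. If $Bw_Z=0$, they all have the same order along $Z$ as $z^a$. That order is positive, since $z^a$ vanishes on $D$. So $g$ vanishes along $Z$. But $g$ is a unit of $\mathcal O$.

*Step 2: if $Z$ and $Z'$ meet at a closed point $P$, then $Bw_Z$ and $Bw_{Z'}$ are linearly dependent.*

The residue field $\kappa$ of $P$ is finite over $\mathbb C(D)$. Choose local parameters $s_0,\dots,s_n$ at $P$ such that
$$z^m=\epsilon^m\prod_\alpha s_\alpha^{(m,w_\alpha)},$$
where $m\mapsto\epsilon^m$ is a homomorphism to the units. Every nonzero weight of a divisor through $P$ is one of the $w_\alpha$.

The fibre at $P$ of the module of logarithmic one-forms is
$$\Omega^1_{\kappa/\mathbb C}\oplus\bigoplus_\alpha\kappa\,d\log s_\alpha .$$
A regular one-form maps to its restriction to $\kappa$. In particular $d\log y_i$ maps to zero, since $y_i=1$ on $D$. The form $d\log z^m$ maps to
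$$\psi(m)+\sum_\alpha(m,w_\alpha)\,d\log s_\alpha,\qquad\text{where }\psi(m)=d\log\epsilon^m|_P .$$

We compute the image of $\omega$ in the exterior square of this fibre in two ways. As $\omega$ is regular, its image is $\omega|_D\in\bigwedge^2\Omega^1_{\kappa/\mathbb C}$. As $\omega$ has the same expression in $z$ as in $x$, its image is also obtained by substituting the displayed formula into $\omega_0$.

The components involving some $d\log s_\alpha$ must therefore vanish. By (2.1), this says
$$(Bw_\alpha,w_\beta)=0,\qquad\psi(Bw_\alpha)=0\qquad\text{for all }\alpha,\beta.$$

Regard $\omega_0$ as the symplectic form $(Bw,w')$ on the $2r$-dimensional space $\mathbb Q^n/\ker B$. By the first equation, the $w_\alpha$ span an isotropic subspace $L$. By the second, the transpose of $\psi$ takes values in the symplectic orthogonal of $L$. The remaining component $\omega|_D$ is the pullback of the symplectic form by this transpose. So its rank is at most $2r-2\dim L$. Lemma 5.2 gives $\dim L\le1$, as claimed.

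*Step 3: the vanishing variables are pairwise non-adjacent.*

By Steps 1 and 2 and connectedness, the vectors $Bw_Z$ for the components of the closed fibre span a single line. By Step 2 again, this line contains $Bc_j$ for every $j\in J$. Hence
$$(Bc_j,c_i)=0\qquad\text{for all }i,j\in J.\tag{5.1}$$

*Step 4: mutation.*

Fix $j\in J$, and let $h=1+cy^lz^{Bl}$ be the binomial in (4.1). By (5.1), $h$ involves no $z_i$ with $i\in J$.

For $i\in J\setminus\{j\}$, the left side of (4.1) has order zero along the prime $z_i$ of $R$, and $h$ has nonnegative order there. So $z_i$ has nonpositive exponent in $z^{g_j+g_j'}$. The exponent of $z_j$ is zero.

Now restrict to $V$, where $h\ne0$ because $R_1$ is a domain. Proposition 5.1 and Lemma 3.2(2) give
$$\nu(z_j)+\nu(z_j')\le\nu(h)\le1 .$$
Thus $\nu(z_j')=0$, and mutation at $j$ replaces $J$ by $J\setminus\{j\}$.

The new vectors $c_i$, for $i\in J\setminus\{j\}$, annihilate every $g_k$ with $k\notin J$. So they lie in the span of the old $c_i$ with $i\in J$, and (5.1) persists. After $|J|$ mutations, no variable vanishes on $D$. ∎

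### 5.3 Proofs of the main results

*Proof of Theorem 1.1.* By Section 5.1, it remains to show that every component $D$ of $V\setminus T_{\mathcal C^+}$ meets $\widehat{\mathcal A}$.

By Lemma 5.2 and Proposition 4.5, there is a chamber $\sigma$ such that $\deg\sigma$ meets $\operatorname{int}\Gamma_D$. Then $\deg(\operatorname{int}\sigma)$ also meets $\operatorname{int}\Gamma_D$, in a rational point. A positive multiple of that point is the degree of a homogeneous function not vanishing identically on $D$. So Proposition 5.3 applies.

The equality of rings follows because $V$ is normal. ∎

*Proof of Theorem 1.2.* Let $f\in\Gamma(\mathcal A,\mathcal O)$ have degree $\chi\in\deg\sigma$, where $\sigma$ is a maximal cone of $\Delta^+$.

Suppose first that $\chi\in\deg(\operatorname{int}\sigma)$. Let $g\in R_1$ have degree $k\chi$ with $k\ge1$. By Proposition 5.3, every prime divisor meeting $\{g\ne0\}$ meets a cluster torus. Hence $g^ef\in R_1$ for some $e$.

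The graded ring $R'=\bigoplus_{k\ge0}(R_1)_{k\chi}\,t^k$ is finitely generated, being a ring of torus invariants. Apply the previous paragraph to its generators of positive degree. For large $N$, multiplication by $ft$ then preserves the nonzero ideal $R'_{\ge N}$. So $ft$ is integral over $R'$, and $f\in R_1$ by normality.

In general, choose a lattice point $a\in\operatorname{int}\sigma$. The first case gives $z^af^k\in R_1$ for every $k\ge0$. Since $R_1$ is Noetherian and normal, $f\in R_1$. ∎

*Proof of Corollary 1.3.* The proof of Theorem 1.1 works for any set of chambers that contains $\mathcal C^+$, is closed under mutation, and has dense image in $M_{\mathbb R}/B\mathbb R^n$. This gives (2). It also gives (1), because $\deg\mathcal C^+$ and $\deg\mathcal C^-$ cover this space when its dimension is at most one.

A once-punctured closed surface has $\dim\ker B=1$ [FST]. It satisfies (P) by [Z] in genus one and by [MQ] in higher genus. ∎

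**Example 5.4.** For the Markov quiver put $\eta=(x_1^2+x_2^2+x_3^2)/(x_1x_2x_3)$. By [Z],
$$\Gamma(\mathcal A,\mathcal O)=\mathbb C[x_i,\eta],\qquad{\rm can}(\mathcal A)=\mathbb C[x_i,\,x_i\eta,\,x_i\eta^2].$$
Here $\deg x_i=1$ and $\deg\eta=-1$. The two rings agree in nonnegative degrees, as Theorem 1.2 asserts, and they differ in degree $-1$. So the condition on the degree in that theorem cannot be dropped.
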